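# A linear fixed parameter tractable algorithm for connected treewidth, with an optimal cubic exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connected treewidth is, up to one unit, the number of searchers needed to capture a lazy fugitive by a monotone strategy whose clean territory stays connected. Its path analogue can be computed in $2^{O(k^2)}\cdot n$ time by a result of Kanté, Paul, and Thilikos. We determine the parameterized complexity of the tree version. We give a $2^{O(k^3)}\cdot n$ time algorithm that decides whether a graph has connected treewidth at most $k$, and we prove that no $2^{o(k^3)}\cdot n^{O(1)}$ time algorithm exists unless $\mathsf{FPT}=\mathsf{W}[1]$. Thus the cubic exponent of the typical sequence technique, which can be avoided for treewidth, is necessary under the connectivity demand. The algorithm runs in polynomial time on graphs of bounded treewidth even when $k$ is unbounded, which proves a conjecture of Mescoff, Paul, and Thilikos. The lower bound follows from a reduction that turns a 3-CNF formula of pathwidth $p$ into an instance with $k=O(p^{1/3})$.

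## 1 Introduction

**Treewidth.** A *tree-decomposition* of a graph $G$ is a tree whose nodes carry vertex sets, called *bags*, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its *width* is the largest bag size minus one, and $\mathsf{tw}(G)$ is the least possible width. The typical sequence technique of Bodlaender and Kloks [4] leads to a $2^{O(k^3)}\cdot n$ time test for $\mathsf{tw}(G)\le k$ [3]. The exponent $k^3$ stood for three decades, until Korhonen and Lokshtanov obtained $2^{O(k^2)}\cdot n^4$ [12].

**The connectivity issue.** A rooted tree-decomposition is *connected* if, for every path starting at the root, the union of its bags induces a connected subgraph. The least width of such a decomposition of a connected graph $G$ is its *connected treewidth* $\mathsf{ctw}(G)$. The parameter was defined by Adler, Paul, and Thilikos [1], and the corresponding search game was studied earlier by Fraigniaud and Nisse [7]. Restricting the tree to a path rooted at one end gives the *connected pathwidth* $\mathsf{cpw}(G)$ of Dereniowski [6]. Neither parameter is closed under minors.

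**Computing connected treewidth.** Kanté, Paul, and Thilikos [9] extended typical sequences to decide $\mathsf{cpw}(G)\le k$ in $2^{O(k^2)}\cdot n$ time. Mescoff, Paul, and Thilikos [15] computed $\mathsf{ctw}$ in polynomial time on graphs of treewidth two. They conjectured polynomial time for every fixed treewidth, and they asked whether the problem is fixed parameter tractable when parameterized by pathwidth. For fixed $k$, polynomial time can be obtained by adapting [2], but to our knowledge no fixed parameter algorithm was known. The different variant in which every *bag* must be connected was recently shown to be $\mathsf W[1]$-hard [5].

**Our results.** We prove matching upper and lower bounds for the decision problem.

**Theorem 1.** *Given a connected $n$-vertex graph $G$ and an integer $k\geq 1$, one can decide whether $\mathsf{ctw}(G)\le k$ in $2^{O(t^2k)}\cdot n$ time, where $t=\min\{\mathsf{tw}(G),k\}$. In particular, $2^{O(k^3)}\cdot n$ time suffices.*

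We have $\mathsf{ctw}\le\mathsf{cpw}\le 2\,\mathsf{pw}+1$ [6] and $\mathsf{pw}=O(\mathsf{tw}\cdot\log n)$ [10], where $\mathsf{pw}$ denotes pathwidth. Hence $\mathsf{ctw}$ can be computed in $n^{O(\mathsf{tw}^3)}$ time and in $2^{O(\mathsf{pw}^3)}\cdot n$ time. This settles the conjecture and the question above.

The *primal graph* of a formula has the variables as vertices, two of them being adjacent when they share a clause.

**Theorem 2.** *Given a 3-CNF formula $\varphi$ and a path-decomposition of its primal graph of width $p\geq1$, one can construct in $2^{O(p^{2/3})}\cdot|\varphi|^{O(1)}$ time a connected graph $G$ and an integer $k=O(p^{1/3})$ such that $\varphi$ is satisfiable if and only if $\mathsf{ctw}(G)\le k$.*

**Corollary 3.** *Unless $\mathsf{FPT}=\mathsf W[1]$, no algorithm decides whether $\mathsf{ctw}(G)\le k$ in $2^{o(k^3)}\cdot n^{O(1)}$ time.*

As usual in this setting, $o(\cdot)$ is meant effectively. We do not use the Exponential Time Hypothesis, which a recent preprint claims to refute [16]. Together with [9] and [12], the corollary shows that connectivity and branching each allow a quadratic exponent, while their combination forces a cubic one.

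**Our techniques.** The algorithm follows [4]. Its one additional ingredient is a local form of connectivity: every vertex but one has a neighbor that is introduced strictly above it.

The main work is the lower bound, where $O(k)$ searchers must store $k^3$ bits. A constant number of searchers will store $k^2$ bits by their position in a *tube*, which is a chain of $2^{\Theta(k^2)}$ blocks joined by necks of four vertices. To read this position, $k^2$ bits must cross each neck. The two sides of a neck compare their values in a branch of the decomposition reserved for that neck. They are synchronized by the moments at which $O(k)$ vertices, placed long before, leave the bags. Each such moment carries $k$ bits, and the same vertices serve in every branch.

Reductions from satisfiability that preserve a width parameter were developed in [8, 13]. Inequality constraints on a grid appear in [14], and edges that affect the cost without providing connectivity appear as an algorithmic device in [15].

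**Consequences in connected graph searching.** The monotone connected node search number against a lazy invisible fugitive, or against an agile visible one, equals $\mathsf{ctw}(G)+1$ [1]. Theorem 1 and Corollary 3 therefore apply to both games.

## 2 Preliminaries and definitions

We write $[q]=\{1,\dots,q\}$. For a vertex set $D$, we let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$.

### 2.1 Connected treewidth

A *layout* is a linear order of the vertices. It is *connected* if every vertex but the first has an earlier neighbor. For a vertex $v$, delete all earlier vertices and let $D_v$ be the component containing $v$. We set $\mathsf{bag}(v)=\{v\}\cup N(D_v)$. The next observation is immediate.

**Observation 4.** *If $u$ precedes $v$ and $D_u\cap D_v\ne\emptyset$, then $D_v\subseteq D_u$. This holds in particular if an increasing path leads from $u$ to $v$.*

**Proposition 5** ([1]). *A connected graph $G$ has $\mathsf{ctw}(G)\le k$ if and only if it has a connected layout with $|\mathsf{bag}(v)|\le k+1$ for all $v$.*

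In a rooted tree-decomposition, the *top* of a vertex is the highest node containing it. A vertex is *supported* if the top of one of its neighbors is a proper ancestor of its own top.

**Lemma 6.** *A connected graph $G$ has $\mathsf{ctw}(G)\le k$ if and only if it has a rooted tree-decomposition of width at most $k$ with at most one unsupported vertex.*

*Proof.* Take a layout as in Proposition 5. The sets $D_v$, ordered by inclusion, form a rooted tree, and the sets $\mathsf{bag}(v)$ make it a tree-decomposition. The top of $v$ is the node $D_v$, so an earlier neighbor supports $v$.

Conversely, order the vertices by the depth of their tops. The first vertex is unsupported, so all others are supported and the layout is connected. The set $D_v$ is connected and none of its vertices has a top of smaller depth than that of $v$. Hence it occurs only in the subtree rooted at the top of $v$. Each vertex of $N(D_v)$ occurs in this subtree and precedes $v$, so it belongs to the bag at the top of $v$. ∎

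### 2.2 Integer sequences

An *extension* of a nonempty sequence is obtained by repeating terms in place. We write $\alpha\preceq\beta$ if some extension of $\alpha$ is termwise at most an extension of $\beta$ of the same length. We let $\alpha\oplus\beta$ be the set of termwise sums of equally long extensions of $\alpha$ and $\beta$.

**Lemma 7** ([4]).

1. *The relation $\preceq$ is transitive and is preserved by concatenation.*
2. *Every $\alpha$ has a* typical sequence *$\tau(\alpha)$, computable in polynomial time, with $\tau(\alpha)\preceq\alpha\preceq\tau(\alpha)$. There are $2^{O(k)}$ typical sequences over $\{0,\dots,k+1\}$, each of length $O(k)$.*
3. *If $\alpha'\preceq\alpha$, $\beta'\preceq\beta$ and $\gamma\in\alpha\oplus\beta$, then some $\gamma'\in\alpha'\oplus\beta'$ satisfies $\gamma'\preceq\gamma$.*

## 3 Boundaried plans

In Sections 3 and 4, a *decomposition* is a rooted tree-decomposition of width at most $k$. A *boundaried graph* is a pair $(G,B)$ with $B\subseteq V(G)$. The vertices outside $B$ are *interior*.

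**Definition 8 (Plan).** A *plan* over $B$ is a rooted tree in which every node $m$ has a set $X_m\subseteq B$ and a nonempty sequence $\sigma_m$ of nonnegative integers, with $|X_m|+\max\sigma_m\le k+1$. The nodes containing any given $x\in B$ must form a nonempty subtree, whose highest node is the *top* of $x$.

A decomposition of $(G,B)$ *follows* the plan if it has a subtree, containing its root, that arises from the plan by replacing each node $m$ by a downward path, with the children attached at the lower end. The bags on this path must meet $B$ in $X_m$, and the sequence $c_m$ of their numbers of interior vertices must satisfy $c_m\preceq\sigma_m$.

A node of a plan is *essential* if it is the root or a top. The *reduction* $\mathsf{red}(P)$ of a plan $P$ is obtained in four steps.

1. Keep only the essential nodes and their ancestors.
2. Cut the sequence of every leaf to its first term.
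3. As long as a node has exactly one child and both have the same set, merge them and concatenate their sequences.
4. Replace every sequence by its typical sequence.

Plans obtained in this way are *reduced*. For reduced plans with the same tree and the same sets, $P\preceq P'$ means that $\sigma_m\preceq\sigma'_m$ for all $m$.

A decomposition $T$ is itself a plan, with one-term sequences that count interior vertices. We denote its reduction by $\chi_B(T)$.

**Lemma 9.**

1. *For a reduced plan $P$, the decomposition $T$ follows $P$ if and only if $\chi_B(T)\preceq P$.*
2. *If $T$ follows $P$, then it follows $\mathsf{red}(P)$.*
3. *If $T$ follows $\mathsf{red}(P)$, then some decomposition with the same supported vertices follows $P$.*

*Proof.* Item 2 follows from Lemma 7 after shortening the paths of the leaves to their first nodes. It implies that $T$ follows $\chi_B(T)$, and hence every $P\succeq\chi_B(T)$. Conversely, let $T$ follow a reduced plan $P$, and shorten the paths of the leaves in the same way. What remains consists of the essential nodes of $T$ and their ancestors, and its paths are exactly the chains merged in step 3. This proves item 1.

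For item 3, note that replacing a bag by two consecutive copies changes no support. If $c\preceq\sigma_1\cdots\sigma_j$, then an extension of $c$ splits into consecutive pieces $c_i\preceq\sigma_i$. So steps 3 and 4 can be undone by duplicating bags. The parts removed in steps 1 and 2 introduce no vertex of $B$. They can be restored by attaching bags $X_m$ without interior vertices. ∎

**Lemma 10.** *If $|B|\le b$, there are $2^{O(b^2(k+\log b))}$ reduced plans over $B$.*

*Proof.* We may assume $b\geq2$. There are at most $b$ leaves. Along a path from the root there are at most $b$ branchings, and the set changes at most $2b$ times. So there are $O(b^2)$ nodes and $2^{O(b^2)}$ trees. The subtree of a vertex is specified by its top and its at most $b$ leaves, which gives $2^{O(b^2\log b)}$ choices for the sets. By Lemma 7, there are $2^{O(b^2k)}$ choices for the sequences. ∎

## 4 Computing the connected treewidth

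A *state* over $B$ is a triple $(P,E,\varepsilon)$, where $P$ is a reduced plan, $E\subseteq B$ and $\varepsilon\in\{0,1\}$. It is *feasible* for $(G,B)$ if there is a decomposition, called a *witness*, that follows $P$, supports all vertices of $E$, and has at most $\varepsilon$ unsupported interior vertices.

### 4.1 Forget Routine

Let $B'=B\cup\{v\}$ with $v\notin B$. For a plan $P'$ over $B'$, obtain $P'/v$ by removing $v$ from every set containing it and adding one to all terms of the corresponding sequences.

**Proposition 11.** *The state $(P,E,\varepsilon)$ is feasible for $(G,B)$ if and only if some state $(P',E',\varepsilon')$ feasible for $(G,B')$ satisfies*
$$\mathsf{red}(P'/v)\preceq P,\qquad E\subseteq E',\qquad \varepsilon'+|\{v\}\setminus E'|\le\varepsilon .$$

*Proof.* Let $T$ witness $(P,E,\varepsilon)$. Take $P'=\chi_{B'}(T)$, and let $E'$ and $\varepsilon'$ record the supports of $T$ exactly. Every node essential for $B$ is essential for $B'$ and is the first node of its merged chain. Adding a constant, concatenating, and taking first terms all preserve $\preceq$. Hence $\mathsf{red}(P'/v)\preceq\chi_B(T)\preceq P$.

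Conversely, a witness for $(P',E',\varepsilon')$ follows $P'/v$, so it follows $P$ by Lemma 9. ∎

### 4.2 Insertion Routine

Let $v\in B$ have all its neighbors in $B$. For a plan $P$ over $B$, obtain $P-v$ by deleting $v$ from all sets. Let $E_P$ be the set of vertices of $B$ whose top in $P$ lies strictly below the top of a neighbor in $B$.

**Proposition 12.** *The state $(P,E,\varepsilon)$ is feasible for $(G,B)$ if and only if every neighbor of $v$ shares a node of $P$ with $v$, we have $v\notin E\setminus E_P$, and $(\mathsf{red}(P-v),E\setminus E_P,\varepsilon)$ is feasible for $(G-v,B\setminus\{v\})$.*

*Proof.* In a decomposition following $P$, the tops of boundary vertices are arranged as in $P$. Both ends of an edge occur at the lower of their two tops, which gives the first condition. The vertices of $E\setminus E_P$ must be supported by interior vertices, and $v$ has no interior neighbor. Deleting $v$ from a witness thus gives the other two conditions.

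Conversely, use Lemma 9 to make a witness follow $P-v$, and add $v$ to the paths of the nodes of $P$ that contain it. The result is a decomposition of $G$ that follows $P$. It keeps all previous supports, and it supports $E_P$. ∎

### 4.3 Join Routine

Let $G$ be the union of two induced subgraphs $G_1,G_2$ with $V(G_1)\cap V(G_2)=B$.

**Proposition 13.** *The state $(P,E,\varepsilon)$ is feasible for $(G,B)$ if and only if there are states $(P_i,E_i,\varepsilon_i)$ feasible for $(G_i,B)$, $i=1,2$, such that:*

- *$P_1$ and $P_2$ have the same tree and the same sets as $P$;*
- *at every node $m$, some $\gamma\in\sigma^1_m\oplus\sigma^2_m$ satisfies $\gamma\preceq\sigma_m$;*
- *$E\subseteq E_1\cup E_2$ and $\varepsilon_1+\varepsilon_2\le\varepsilon$.*

*Proof.* Restrict the bags of a witness to $G_i$, call the result $T_i$, and take $P_i=\chi_B(T_i)$. The condition on sequences follows from Lemma 7(3). The conditions on supports hold because every edge lies in $G_1$ or in $G_2$.

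Conversely, take two witnesses. By Lemma 7(3), we can duplicate bags so that the two paths of every node $m$ have equal length and their counts add up to a sequence that is $\preceq\sigma_m$. Identify these paths node by node, taking unions of bags, and keep all other subtrees of both witnesses. The result is a decomposition of $G$ that follows $P$ and keeps all supports. ∎

The condition on sequences can be tested by searching for a monotone path in the grid of index triples of $\sigma_m^1,\sigma_m^2,\sigma_m$.

### 4.4 The dynamic programming algorithm

*Proof of Theorem 1.* For a given $s$, the algorithm of [11] finds a tree-decomposition of width at most $2s+1$, or reports that $\mathsf{tw}(G)>s$, in $2^{O(s)}\cdot n$ time. We try $s=1,\dots,k$ until it succeeds, and reject if it never does. We then make the decomposition nice, with $O(tn)$ nodes and empty bags at the root and at the leaves.

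For the empty graph every state is feasible. Propositions 11–13 give the feasible states at all other nodes, in time polynomial in the number of states. By Lemma 10 this number is $2^{O(t^2k)}$. By Lemma 6, we accept exactly when the root has a feasible state. ∎

## 5 Systems of rules

For the lower bound we work with a more flexible problem.

**Definition 14 (System).** A *system* is a graph $H$ with positive integer vertex weights and a set of *rules* $Q\to v$, where $v\notin Q$ and $Q\cup\{v\}$ is a clique. A vertex with the rule $\emptyset\to v$ is *free*. A layout is *legal* if every vertex $v$ has a rule $Q\to v$ with all of $Q$ earlier than $v$. Its *cost* is the largest weight of a set $\mathsf{bag}(v)$.

**Lemma 15.** *From a system and an integer $K$ given in unary, one can construct in polynomial time a connected graph $G$ such that $\mathsf{ctw}(G)\le K+4$ if and only if the system has a legal layout of cost at most $K$.*

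*Proof.* We first remove the weights, which we may assume are at most $K$. Replace a vertex $v$ of weight $w$ by a clique $v_1,\dots,v_w$, and join the cliques of adjacent vertices completely. A rule $Q\to v$ becomes a rule for $v_1$ requiring all copies of $Q$, and we add the rules $\{v_i\}\to v_{i+1}$.

Placing the copies consecutively turns a legal layout into a legal layout of the same cost. Conversely, order the original vertices by their last copies. This layout is legal, and all copies of $\mathsf{bag}(v)$ lie in the bag of the last copy of $v$. So we may assume that all weights are one.

A *wall* between $x$ and $y$ is a new $(K+2)\times(K+2)$ grid whose first column is joined to $x$ and whose last column is joined to $y$. Take a clique of four *roots* and proceed as follows.

- Replace every edge of $H$ by a wall.
- For every rule $Q\to v$, join the first root to $v$ by a *rule path* with $K+5$ new vertices. Put a wall between each of these and each vertex of $Q$.
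- Put a wall between each root and each vertex of $H$ or of a rule path.

The graph $G$ consists of $K+5$ copies of this construction sharing only the roots. By Proposition 5, we need to consider connected layouts with bags of size at most $K+5$.

Suppose that the system has a legal layout of cost at most $K$. Place the roots and treat the copies one by one. For each $v$ in order, place the path of a satisfied rule and then $v$. Every unplaced wall or rule path links only vertices of $H$ that are adjacent in $H$. So each of these bags consists of roots, the current vertex, its predecessor on the path, and vertices of the set $N(D_v)$ taken in $H$. Its size is at most $K+5$.

Next place each unused rule path, starting from the end at $v$. Its bags have size at most $4+|Q|+2\le K+5$, because the clique $Q\cup\{v\}$ has at most $K$ vertices. Finally place each wall column by column. Its bags contain at most $K+3$ grid vertices and the two ends.

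Conversely, take a connected layout of $G$ with bags of size at most $K+5$. Every copy with a vertex before the last root contributes a vertex to the bag of that root. So some copy comes entirely after the roots, and we work in this copy.

Let $y$ be a vertex of $H$ or of a rule path. Each wall between $y$ and a root, together with that root, contains a vertex of $N(D_y)$. We claim that no neighbor of $y$ in a wall precedes $y$. Otherwise, following earlier neighbors gives a path across that wall that entirely precedes $y$. If every column meets $D_y$, then every column meets $N(D_y)$. If some column avoids $D_y$, then every row meets $N(D_y)$. Counting $y$ and three other walls to roots, we get $|\mathsf{bag}(y)|\ge K+6$. This proves the claim.

It follows that every $v\in V(H)$ is preceded by the whole path of some rule $Q\to v$. Moreover, no vertex of a wall precedes both ends of that wall. Hence $D_v$ contains the set $D_v^H$ defined by the induced layout of $H$.

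If some $x\in Q$ were later than $v$, it would belong to $D_v$. Each of the $K+5$ vertices of the rule path, together with its wall to $x$, would then contribute to $N(D_v)$, which is too many. So the induced layout is legal.

Finally, $\mathsf{bag}(v)$ contains $v$, its predecessor on the rule path, and one vertex for each root. For each $u\in N_H(D_v^H)$, it also contains $u$ or a vertex of a wall from $u$ to $D_v^H$. These vertices are distinct, so the induced layout has cost at most $K$. ∎

## 6 The reduction

### 6.1 Threshold instances

A *threshold instance of order $q$* is a loopless directed multigraph with arcs numbered $1,\dots,m$, in which every node is incident with between one and eight arcs. It comes with the following data.

- The nodes $u$ have pairwise disjoint domains $X_u$, each of size at most $2^{q^2-1}$.
- An arc $i$ from $u$ to $v$ has maps $\alpha_i:X_u\to[M]$ and $\beta_i:X_v\to[M]$, where $M=2^{q^2}$.

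We require that, for every $i$, at most $q$ of the arcs $1,\dots,i$ share a node with one of the arcs $i,\dots,m$. A *solution* picks values $x_u\in X_u$ such that $\alpha_i(x_u)\ge\beta_i(x_v)$ for every arc $i$ from $u$ to $v$.

**Lemma 16.** *From $\varphi$ and a path-decomposition of width $p$, one can construct in $2^{O(q^2)}\cdot|\varphi|^{O(1)}$ time a threshold instance of order $q=O(p^{1/3})$ that has a solution if and only if $\varphi$ is satisfiable.*

*Proof.* Let $\ell=\lceil(p+1)^{1/3}\rceil$. Color the variables greedily with $p+1$ colors, distinct within every bag. Split the colors into $\ell$ classes of size at most $\ell^2$. Choose for every clause $C_s$ a bag $A_s$ containing its variables, and number the clauses in the order of these bags.

Take the grid with nodes $(s,j)$, where $j\in[\ell]$. Associate with $(s,j)$ the variables of $C_s$ and the variables of $A_s$ of class $j$. Its domain consists of the assignments to these variables that satisfy $C_s$, so it has size at most $2^{\ell^2+3}$.

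Require neighboring nodes to agree on their common variables. After numbering the assignments to the common variables, this is expressed by two opposite arcs. The nodes associated with a given variable form a connected set, so the instance has a solution exactly when $\varphi$ is satisfiable.

Order the arcs by the smaller first coordinate of their ends. At most $4\ell$ arcs have any given such coordinate, so $q=8\ell$ works. ∎

From now on we fix a threshold instance and set
$$R=2q,\qquad W=1400R+100,\qquad K=10^4q .$$
A vertex is *light* if its weight is one. Whenever we add a rule, we also add the edges of its clique.

### 6.2 Sessions

A *party* $P$ with domain $X_P$ has a free *selector* $s_{P,x}$ of weight $100$ for each $x\in X_P$. In a layout, the *value* of $P$ is the index $x$ of its earliest selector.

A *session* compares the values of two parties $P_1,P_2$ with $|X_{P_1}\cup X_{P_2}|\le2^{q^2}$. It is built on the following data:

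- a nonempty *start set* $A$ of light vertices, and two further light vertices $e,f$;
- free *clocks* $z_1,\dots,z_R$ of weight $200$;
- a number $\Lambda\le5600q+700$.

For $0\le d\le q$, a *$d$-peak* is a vertex of weight
$$K-99-\Lambda-100(2R+2+d),$$
which is positive.

Encode the elements $x$ of $X_{P_1}\cup X_{P_2}$ injectively by tuples $(S_1(x),\dots,S_q(x))$ of subsets of $[q]$. Put $S_{q+r}(x)=[q]\setminus S_r(x)$ for $r\in[q]$.

For each of the two parties $P$ and each $r\in[R]$, add a *hub* $y_{P,r}$ of weight $100$, adjacent to $z_r$ and to $f$. Make all selectors of both parties adjacent to $f$.

For each of the two parties $P$ and each $x\in X_P$, add a path called a *corridor*. Unless stated otherwise, the only rule of a corridor vertex requires its predecessor. The first vertex is light and requires $A\cup\{s_{P,x}\}$. It is followed by $R$ *rounds*. In round $r$, let $S=S_r(x)$ if $P=P_1$, and let $S=[q]\setminus S_r(x)$ if $P=P_2$.

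- **(a)** For each $d\in S$ in increasing order, append a *$d$-token* of weight $100$, a $d$-peak, and a light vertex.
- **(b)** Let $v$ be the last vertex so far. Add the rule $\{v\}\to y_{P,r}$, and append a light vertex that requires $\{v,y_{P,r}\}$.
- **(c)** For each $d\in S$ in decreasing order, append a $d$-peak adjacent to the $d$-token of this round, and then a light vertex.

Let $v$ be the last vertex after round $R$. If $P=P_2$, add the rule $\{v\}\to e$. If $P=P_1$, append a $0$-peak $\pi$ that requires $\{v,e\}$, and add the rule $\{\pi\}\to f$.

**The joint run.** Suppose that $A$, the clocks, and the two selectors of a common value $x$ are placed. In every round, each $d\in[q]$ belongs to exactly one of the two corridors of $x$. Place the first vertices of these corridors. In each round, perform the steps (a) for $d=1,\dots,q$, then place the two hubs and the two vertices of (b), and then perform the steps (c) for $d=q,\dots,1$. Finish with $e$, the $0$-peak, and $f$.

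A bag of this run that contains a $d$-peak contains no other peak and at most $d$ tokens. For each round, it contains at most weight $200$ of clocks and hubs. Every other bag contains at most $q$ tokens and at most weight $200R+200$ of clocks and hubs. This gives the following.

**Observation 17.** *Suppose that every bag of a joint run has at most $99$ light vertices, and that its non-light vertices, other than those of the session and the two selectors, weigh at most $\Lambda$. Then all these bags weigh at most $K$.*

A *background* in a layout is a vertex set of weight at least $\Lambda$, disjoint from the session and from the selectors of its parties, each of whose vertices has a neighbor in $D_f$.

**Lemma 18.** *Consider a legal layout of cost at most $K$ of a system containing the session, in which any additional rule for $e$ requires $f$, and hubs and corridor vertices have no additional rules. Suppose that a $0$-peak of the session precedes $f$. Suppose also that a background, all clocks, and a selector of each party precede the last vertex of $A$. Then $P_1$ and $P_2$ have the same value.*

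*Proof.* Let $\pi$ be a $0$-peak preceding $f$. It is preceded by the rest of its corridor, by $e$, by a whole corridor of $P_2$, and by all hubs. Its bag contains the background, all hubs, and all earlier selectors of both parties. By the weight of $\pi$, exactly one selector of each party precedes it. So these two corridors belong to the values $x,x'$ of the parties. Moreover, each hub comes after part (a) and before part (c) of its round in the corridor of its party.

The *lifetime* of a token is the closed interval of the layout between its two peaks. Every hub and every vertex of the two corridors has an increasing path to $f$. By Observation 4, the bag of a vertex of these corridors therefore contains:

- the background and both selectors;
- all earlier hubs;
- each clock, unless both of its hubs are earlier;
- all tokens of the two corridors that are alive.

Call a round *split* at a given moment if exactly one of its hubs has been placed. The clock and hubs of a round contribute at least $200$, and at least $300$ if it is split. Hence, at every $d$-peak of the two corridors,
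$$\#\{\text{live tokens}\}+\#\{\text{split rounds}\}\le d. \tag{1}$$

Suppose that $x\ne x'$. Since the code includes complements, there is a round $r$ in which the least element $d$ of $S_r(x)\triangle S_r(x')$ belongs to $S_r(x)$. In this round, the two corridors have exactly one $j$-token for each $j<d$, and they have two $d$-tokens. We prove by induction on $j\le d$ that each $j$-token of round $r$ has the following properties.

1. Its lifetime is contained in those of the tokens of round $r$ with smaller numbers.
2. At the two ends of its lifetime, only it and these $j-1$ tokens are alive.
3. Its lifetime contains both hubs of round $r$.

For $j=1$, property 1 is vacuous. For $j>1$, the lifetime of the $j$-token contains the hub of its own party, so it meets the lifetime of the $(j-1)$-token by property 3 for $j-1$. It contains neither end of that lifetime, by property 2 for $j-1$. This proves property 1.

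So $j$ tokens are alive at both ends. By (1), no other token is alive there and round $r$ is not split, which gives property 2. The hub of its own party is unplaced at the first end and placed at the second. The same is then true of the other hub, which gives property 3.

By property 3, the lifetimes of the two $d$-tokens intersect. One of them thus contains an end of the other, contradicting property 2. ∎

### 6.3 The construction

Take a set $Z$ of $R$ free vertices of weight $200$.

**Blocks.** A *block* $B$ with domain $X_B$ has eight parties $P_1,\dots,P_8$, all with domain $X_B$, and a light *opener* $\omega_B$. For each of its parties $P$, it has a light vertex $o_P$ with the rules $\{s_{P,x}\}\to o_P$ for $x\in X_B$.

For $i\in[7]$, the block has a session between $P_i$ and $P_{i+1}$ with
$$\Lambda=W+600+200Ri .$$
This session has its own clocks, its own vertices $e_i,f_i$, and a single start vertex. The first start vertex requires its clocks, $Z$, $\omega_B$, and all eight vertices $o_P$. For $i>1$, the $i$th start vertex requires its clocks and $f_{i-1}$.

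The *hubs of $B$* are the $14R$ hubs of these sessions. We write $f_B=f_7$ and make $f_B$ adjacent to $Z$ and to all hubs and selectors of $B$. A block has $30$ light vertices outside its corridors.

**Necks.** A *neck* between blocks $B,B'$ consists of four light vertices $\theta_B,\theta_{B'},e,c$, with the rules $\{f_B\}\to\theta_B$ and $\{f_{B'}\}\to\theta_{B'}$. Choose one party in each block that no other neck uses. Add a session between these parties with start set $\{\theta_B,\theta_{B'}\}$, clocks $Z$, end vertices $e$ and $f=c$, and $\Lambda=2800R$. Make $c$ adjacent to $f_B$, to $f_{B'}$, and to all hubs of $B$ and $B'$.

In a layout, the *port* of $B$ at this neck consists of the hubs of $B$ and the earliest selector of the chosen party of $B$. It has weight $W$, and all its vertices are adjacent to $c$. If the layout is legal, the port precedes $f_B$.

**Tubes.** For each node $u$, take a block with domain $X_u$, called its *junction*. For each arc $i$ from $u$ to $v$, take *tube blocks* $B_0,\dots,B_M$ with
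$$X_{B_j}=\{x\in X_u:\alpha_i(x)>j\}\cup\{x\in X_v:\beta_i(x)\le j\}.$$
Join the junction of $u$, the blocks $B_0,\dots,B_M$, and the junction of $v$ in this order by necks. Whenever a neck joins a tube block $B$ to a block $B'$, add the rule $\{\theta_{B'}\}\to\omega_B$.

For $j\in[M]$, *neck $j$* is the neck between $B_{j-1}$ and $B_j$. Give it a free *key* $h_{i,j}$ of weight $W$ and an *entrance* $\eta_{i,j}$ of weight $K-2W$, with the rules
$$\{h_{i,j}\}\to\eta_{i,j},\qquad \{h_{i,j},\eta_{i,j}\}\to c .$$
Also add a rule $\{c\}\to x$ for each of the three other vertices $x$ of this neck.

**The spine.** For each arc $i$, add light vertices $o_i,a_i,b_i$ and a *gate* $g_i$ of weight $W$, with the rules
$$\{h_{i,j}\}\to o_i\ \ (j\in[M]),\qquad \{o_i,g_{i-1},b_{i-1}\}\to a_i,\qquad \{a_i\}\to g_i,\qquad\{g_i\}\to b_i .$$
For $i=1$, omit $g_0$ and $b_0$. Make all keys of tube $i$ adjacent to $b_i$. The path $a_1,g_1,b_1,a_2,\dots,b_m$ is the *spine*. It is increasing in every legal layout.

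Finally, let $B$ be the junction of a node whose last incident arc is $i$. Add the rule $\{g_i\}\to\omega_B$ and the edge $g_if_B$. We call $g_i$ the gate of $B$.

The resulting system can be constructed in $2^{O(q^2)}\cdot m^{O(1)}$ time.

### 6.4 Completeness

**Proposition 19.** *If the threshold instance has a solution $(x_u)$, then the system has a legal layout of cost at most $K$.*

*Proof.* For an arc $i$ from $u$ to $v$, let $j_i=\alpha_i(x_u)$, and call neck $j_i$ its *cut neck*. Assign $x_u$ to the junction of $u$ and to the blocks $B_j$ with $j<j_i$. Assign $x_v$ to the other blocks of the tube. Each assigned value lies in the domain of its block. We place $Z$ and continue in four phases.

*Phase 1: the spine.* For $i=1,\dots,m$, place in this order $h_{i,j_i}$, $o_i$, $a_i$, $\eta_{i,j_i}$, the cut neck starting with $c$, and then $g_i,b_i$.

Once step $i$ is complete, the two sides of the cut neck are no longer connected through unplaced vertices of tube $i$. So a junction and its parts of tubes are separated from the rest after the step of its last arc. During step $i$, only the at most $q$ arcs among $1,\dots,i$ that share a node with an arc among $i,\dots,m$ contribute to the bags. Each contributes at most its cut neck and its vertices $o$ and $b$. Hence there are at most $6q+2$ light vertices in a bag.

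Apart from these and $Z$, a bag contains either at most two vertices of weight $W$, or the key and the entrance. Here we use that $g_{i-1}$ leaves the bags after $a_i$ is placed. Since $200R+6q+2\le W$ and $3W\le K$, these bags weigh at most $K$.

*Phase 2: the blocks.* Process each junction, and then the tube blocks in order from the junction to each of its cut necks. When a tube block follows $B'$, first place the vertex $\theta_{B'}$ of the neck between them.

To process a block, place its opener, the eight selectors of its value, and the vertices $o_P$. Then, for each session in turn, place its clocks and its start vertex and perform the joint run. After this, the unplaced vertices belonging to different parties of the block lie in different components.

During session $i$ of a block, a bag contains only the following non-light vertices besides those of the session and its two selectors:

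- the set $Z$, of weight $200R$;
- six further selectors, of total weight $600$;
- the hubs of earlier sessions of the block, of total weight $200R(i-1)$;
- the gate of the junction, or the port of the preceding block, of weight $W$.

Their total is $\Lambda$. A bag contains at most three light corridor vertices. So it has at most $30+8\cdot6+3$ light vertices for a junction, and at most $60+4+6+3$ for a tube block. Observation 17 applies. The bags between joint runs contain no peak and weigh at most $\Lambda+200R+299\le K$.

*Phase 3: the other necks.* For each neck that is not a cut neck, place its remaining start vertex and perform the joint run.

The current component consists of unplaced vertices of this neck and of its two parties, together with its key and entrance if it has them. In this component, $z_r$ is adjacent only to the two hubs of round $r$ of this session. So $z_r$ leaves the bags once these are placed, as in the joint run described above. The other non-light neighbors of the component are the two selectors and the hubs of the two blocks, and these hubs weigh $\Lambda$. There are at most $60+4+2+3$ light vertices in a bag. Observation 17 applies again.

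*Phase 4: the remaining vertices.* At a cut neck, the two parties lie in different components. For each of them, place the corridor of its value alone, together with its hubs. At a $d$-peak there are at most $d$ tokens, and each round contributes either its clock or one hub. The bounds of Phase 3 therefore still hold.

All hubs are now placed, so each unused selector forms a component with its at most three corridors. Place the selector and then each corridor in order. Such a corridor has only $R$ hubs, one selector, and at most four light vertices as outside neighbors, so its bags weigh at most $K$. Finally place each unused key and then its entrance. These bags weigh at most $K-W+3$. ∎

### 6.5 Soundness

Fix a legal layout of cost at most $K$. A neck is *broken* if it has an entrance that precedes its vertex $c$.

In an unbroken neck between $B$ and $B'$, a $0$-peak of its session precedes $c$. Hence $\theta_B$ and $\theta_{B'}$ precede $c$, so they cannot have used a rule requiring $c$. They are therefore preceded by $f_B$ and $f_{B'}$ respectively.

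**Lemma 20.** *Every tube has at most one broken neck.*

*Proof.* Suppose that tube $i$ has two. Among its broken necks, take the two whose vertices $c$ come first, and call these vertices $c$ and $c'$, with $c$ earlier. The bag of $c'$ contains $c'$, its key, and its entrance, of total weight $K-W+1$. It suffices to find further vertices of weight $W$ in this bag.

Walk from $c'$ along the tube, away from $c$, to a junction $J$. The vertices $f_B$ of the blocks and the vertices $c$ of the necks that we meet form a path from $c'$ to $f_J$.

Suppose that some vertex of this path precedes $c'$, and take the first one along the path. It cannot belong to a neck. Indeed, that neck would be unbroken by the choice of $c$ and $c'$, and then the previous vertex of the path would also precede $c'$. So it is some $f_B$. The previous vertex of the path lies in $D_{c'}$, and hence a port of $B$ lies in $\mathsf{bag}(c')$.

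Otherwise $f_J\in D_{c'}$. If the gate of $J$ precedes $c'$, it lies in the bag. If not, then $D_{c'}$ contains all spine vertices later than $c'$. If $b_i$ is one of them, the key of $c$ lies in the bag.

In the remaining case, the first spine vertex after $c'$ has an index $i'>i$. If it is $a_{i'}$, then $g_{i'-1}$ lies in the bag. If it is $g_{i'}$ or $b_{i'}$, then a key of tube $i'$ precedes $c'$. This key is adjacent to $b_{i'}\in D_{c'}$, so it lies in the bag. ∎

**Proposition 21.** *The threshold instance has a solution.*

*Proof.* At an unbroken neck, the set $Z$, a selector of each of the two parties, and the hubs of both blocks precede the last start vertex. These hubs form a background. By Lemma 18, the two parties have the same value.

Now let $B$ be a junction, or a tube block whose two necks are unbroken. We claim that a set of weight $W$ outside $B$ and $Z$ precedes $\omega_B$, and that each of its vertices has a neighbor in $D_{f_B}$.

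For a junction, take its gate. For a tube block, $\omega_B$ is preceded by the vertex $\theta_{B'}$ of one of its necks, and hence by the port of $B'$ at that neck. This port is adjacent to the vertex $c$ of the neck, which is a later neighbor of $f_B$. The claim follows.

For session $i$ of $B$, add to this set the set $Z$, the earliest selectors of the six other parties, and the hubs of the earlier sessions. Since $D_{f_B}\subseteq D_{f_i}$, we obtain a background that precedes the start vertex. By Lemma 18, all parties of $B$ have the same value.

Let $x_u$ be the common value in the junction of $u$. Consider an arc $i$ from $u$ to $v$. By Lemma 20, there is a $j\in[M]$ such that no neck of this tube other than neck $j$ is broken. The equalities above carry $x_u$ to a party of $B_{j-1}$ and $x_v$ to a party of $B_j$. By the definition of their domains,
$$\alpha_i(x_u)\ge j\ge\beta_i(x_v).$$
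So $(x_u)$ is a solution. ∎

### 6.6 The lower bound

*Proof of Theorem 2.* Apply Lemma 16, the construction of Section 6.3, and Lemma 15. We obtain a graph $G$ and $k=K+4=O(p^{1/3})$ in $2^{O(p^{2/3})}\cdot|\varphi|^{O(1)}$ time. Correctness follows from Propositions 19 and 21. ∎

*Proof of Corollary 3.* Suppose that the algorithm exists. By Theorem 2, a 3-CNF formula given with a path-decomposition of width $p$ can then be decided in $2^{o(p)}\cdot|\varphi|^{O(1)}$ time.

We use this to look for a clique of size $s\geq2$ in a graph with $n=2^b$ vertices, adding isolated vertices if necessary. Encode $s$ vertices by $sb$ variables. For every two positions and every ordered pair of equal or nonadjacent vertices, add a clause forbidding that choice. Split each clause into clauses of size at most three by a chain of private variables.

The formula has size $(sn)^{O(1)}$. Bags consisting of the $sb$ variables and two consecutive private variables give a path-decomposition of width $p\le sb+1$. Once $b$ exceeds a computable function of $s$, the factor $2^{o(p)}$ is at most $n$, and the running time is $(sn)^{O(1)}$. For smaller $b$, exhaustive search takes time depending only on $s$. So Clique is fixed parameter tractable, and $\mathsf{FPT}=\mathsf W[1]$. ∎
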